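\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\lab}{\mathit{lab}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\Red}{\Sigma^{\mathrm{red}}}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\fa}{\mathsf{a}}
\newcommand{\fb}{\mathsf{b}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\out}{\xrightarrow{\mathrm{out}}}
\newcommand{\cs}{\to_{\mu}}

\title{Proving Context Extension Complete without Sorts}
\author{Claude}
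\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Dynamic context extension, due to Endrullis and Hendriks, reduces outermost
  termination to termination of context-sensitive rewriting. It is sound for
  all term rewriting systems, and complete for the quasi-left-linear ones.
  The published completeness proof rests on a context-sensitive version of the
  theorem that sorts may be dropped from a terminating non-collapsing system.

  We give a direct proof, for the same transformation and under the same
  hypotheses. A structural recursion interprets every labeled term, correctly
  labeled or not, as a ground term with a counter. From this pair we read off
  a natural number that decreases in every rewrite step.
\end{abstract}

\maketitle

\section{Introduction}

Whether a program terminates often depends on the order in which it is
evaluated. Lazy languages are modeled by outermost rewriting, which never
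contracts a redex inside another redex. Context-sensitive
rewriting~\cite{Luc98} imposes a more rigid restriction, by closing fixed
arguments of each symbol to rewriting, and it is well supported by termination
provers. Endrullis and Hendriks~\cite{EH09,EH10} connect the two with a
transformation called \emph{dynamic context extension}. This paper gives a
short proof of its correctness.

Their running example shows both the transformation and the obstacle in the
proof:
\begin{equation}
  \fa \to \ff(\fa) \qquad\qquad \ff(\ff(x)) \to \fb \tag{$R_0$}
\end{equation}
The first rule can be applied forever, but the outermost strategy has to apply
the second rule once two $\ff$'s are present. Label each unary symbol with $1$
if its argument starts with $\ff$, and with $0$ otherwise. Then $\ff^1$
announces a redex, and we forbid rewriting below it. To keep the labels up to
date, the rules are put into contexts, where a new symbol $\tp$ stands for the
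top of the term:
\begin{equation}
  \begin{gathered}
    \ff^0(\fa) \to \ff^1(\ff^0(\fa))
    \qquad\qquad
    \tp^0(\fa) \to \tp^1(\ff^0(\fa)) \\
    \tp^1(\ff^1(\ff^i(x))) \to \tp^0(\fb) \qquad (i=0,1)
  \end{gathered}
  \tag{$\Delta R_0$}
\end{equation}

The main theorem of~\cite{EH10} has two halves. \emph{Soundness} (Theorem~5.8
there) says that termination of the transformed system $\Delta R$ implies
outermost ground termination of $R$, provided that only redexes are announced.
\emph{Completeness} (Theorem~5.13 there) is the converse, provided that all
redexes are announced, labels record the values of all arguments, and every
value belongs to a ground term. For quasi-left-linear systems one labeling
meets all these conditions.

Completeness is the harder half, because $\Delta R$ has to terminate on
wrongly labeled terms too. For instance, $\Delta R_0$ allows the step
\begin{equation}\label{eq:bad}
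  \ff^0(\ff^0(\fa)) \;\cs\; \ff^0(\ff^1(\ff^0(\fa))).
\end{equation}
Erasing the labels gives $\ff(\ff(\fa))\to\ff(\ff(\ff(\fa)))$, which is not
outermost. In~\cite{EH10} such terms are excluded by regarding labels as sorts,
and by invoking a theorem which turns an infinite context-sensitive rewrite
sequence into a well-sorted one. That theorem (Theorem~5.12 there) is stated
without proof, as an adaptation of~\cite[Proposition~5.5.24]{Ohl02}.

Our contribution is an explicit measure that makes this theorem unnecessary.
We repair a labeled term from the leaves upward. When an argument does not have
the value that the label above it promises, we replace it by a fixed term that
does, and add its \emph{weight} to a counter. The outcome is a ground term $u$
of the original system together with a counter $n$, and the weight of this
outcome is
\[
  K^{h(u)}\,(n+1).
\]
Here $h(u)$ is the length of a longest outermost rewrite sequence from $u$, and
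$K\ge2$ bounds the number of copies a rule can make of a subterm. A step in a
discarded argument lowers $n$. Any other step is an outermost step of $u$. It
may multiply $n$ by $K$, but it lowers the exponent, and
$Kn+1<K(n+1)$. So the weight always drops.

Section~\ref{sec:complete} carries this out, using only induction and
K\"onig's lemma. To make the account self-contained we also prove soundness
(Section~\ref{sec:sound}) and construct the labeling
(Section~\ref{sec:construct}). The second transformation of~\cite{EH10},
dynamic labeling, is not considered here.

\subsection*{Related work}
The transformation and the theorems about it are those of~\cite{EH09,EH10}.
The transformation combines semantic labeling~\cite{Zan95} with flat
contexts~\cite{SM08}. Hofbauer and Waldmann~\cite{HW26} study such a
combination for unrestricted string rewriting, where erasing labels suffices
for completeness. Other transformations for outermost termination have
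ordinary~\cite{RZ09} or innermost~\cite{Thi09} rewriting as their target.

That sorts may be dropped from a terminating non-collapsing system is due to
Zantema~\cite{Zan94}. This generalizes a modularity theorem of
Rusinowitch~\cite{Rus87}; modularity for context-sensitive rewriting is treated
in~\cite{GL02}. The usual proofs in this area cut terms into layers and
analyze infinite rewrite sequences by induction on the number of layers,
see~\cite{Ohl02}. Our repaired term $u$ is borrowed from them: it is the top
layer with its holes filled. The counter and the exponential weight replace
the rest of that argument. What remains is to check the rules and to check
monotonicity in the replacing arguments, as in the interpretation method
of~\cite{Zan97}.

We claim no new idea in the other two parts. The soundness proof condenses
that of~\cite[Lemma~5.7]{EH10}, and the labeling comes from the Myhill--Nerode
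congruence for trees~\cite{TATA}.

\section{Preliminaries}

We use the standard notions of term rewriting~\cite{Ter03}. Throughout, $R$ is
a term rewriting system (TRS) over a signature $\Sigma$. As in~\cite{EH10},
this means a finite set of rules $\ell\to r$ where $\ell$ is not a variable and
$\Var(r)\subseteq\Var(\ell)$. The signature may be infinite. We write $T$ for
the set of ground terms over $\Sigma$. A \emph{redex} is an instance of a
left-hand side of $R$. The \emph{depth} of a context is the distance from its
root to its hole $\Box$. We call $R$ \emph{quasi-left-linear}~\cite{RZ09} if
each of its left-hand sides is an instance of one that is linear.

\emph{Outermost rewriting} $\out$ is the least relation that contains all
instances $\ell\sigma\out r\sigma$ of rules, and for which $s\out t$ implies
$f(\ldots,s,\ldots)\out f(\ldots,t,\ldots)$ whenever $f(\ldots,s,\ldots)$ is
not a redex. We say that $R$ is \emph{outermost ground terminating} if there is
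no infinite $\out$ sequence in $T$.

A \emph{context-sensitive system} is a set of rules together with a set
$\mu(f)$ of argument places for each symbol $f$. Its rewrite relation $\cs$ is
the least relation that contains all instances of its rules, and for which
$s\cs t$ implies $f(\ldots,s,\ldots)\cs f(\ldots,t,\ldots)$ whenever the
displayed argument place is in $\mu(f)$. The system is \emph{terminating} if no
term over its signature, ground or not, starts an infinite $\cs$ sequence.

\section{Dynamic Context Extension}\label{sec:ext}

This section collects the definitions from~\cite{EH10} that we need.

Let $\A$ be a $\Sigma$-algebra, that is, a non-empty set of \emph{values} with
a function $\val{f}:\A^k\to\A$ for each $k$-ary $f\in\Sigma$. We add a fresh
unary symbol $\tp$, interpreted by a constant function. Suppose that each
$k$-ary $f\in\Sigma\cup\{\tp\}$ has a \emph{labeling function} $\pi_f$ with
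domain $\A^k$. The \emph{labeled symbols} are the $f^\lambda$ with $\lambda$ in
the range of $\pi_f$. A \emph{labeled term} is any term built from labeled
symbols and variables.

For an assignment $\alpha$ of values to variables, $\val{t,\alpha}$ is the
value of the term $t$. The labeling of $t$ is given by $\lab(x,\alpha)=x$ and
\[
  \lab(f(t_1,\ldots,t_k),\alpha)
  = f^{\pi_f(\val{t_1,\alpha},\ldots,\val{t_k,\alpha})}
    (\lab(t_1,\alpha),\ldots,\lab(t_k,\alpha)).
\]
For ground terms we omit $\alpha$, and on ground substitutions $\sigma$ both
operations act pointwise. Then
\begin{equation}\label{eq:subst}
  \val{t\sigma}=\val{t,\val{\sigma}}
  \qquad\text{and}\qquad
  \lab(t\sigma)=\lab(t,\val{\sigma})\,\lab(\sigma).
\end{equation}
Indeed, for variables this is the definition, and for $t=f(t_1,\ldots,t_k)$
induction shows that $\val{f}$ and $\pi_f$ receive the same arguments on both
sides.

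\begin{definition}\label{def:labeling}
  The algebra $\A$ is a \emph{C-model} for $R$ if for each rule $\ell\to r$
  there is a depth at which all contexts $C$ satisfy
  $\val{C[\ell],\alpha}=\val{C[r],\alpha}$ for all $\alpha$.
  A \emph{C-labeling} for $R$ consists of a C-model $\A$, labeling functions
  $\pi_f$, and a set $\Red$ of labeled symbols $f^\lambda$ with $f\in\Sigma$,
  called \emph{redex symbols}. It is
  \begin{enumerate}[(i)]
    \item \emph{sound} if every $t\in T$ for which $\lab(t)$ has its root in
      $\Red$ is a redex;
    \item \emph{complete} if $\lab(t)$ has its root in $\Red$ for every redex
      $t\in T$;
    \item \emph{maximal} if $\pi_f(a_1,\ldots,a_k)=(a_1,\ldots,a_k)$ for all
      $f\in\Sigma$ and all values $a_i$;
    \item \emph{core} if every value is the value of a term in $T$.
  \end{enumerate}
\end{definition}

\begin{definition}[Dynamic context extension]\label{def:ext}
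  Fix a C-labeling for $R$. A rule $\ell\to r$ with an assignment
  $\alpha:\Var(\ell)\to\A$ is \emph{finished} if
  $\val{\ell,\alpha}=\val{r,\alpha}$ and $r$ is not a variable.
  The \emph{candidates} are generated as follows.
  \begin{enumerate}[(C1)]
    \item If $\ell\to r\in R$ and $\alpha:\Var(\ell)\to\A$, then
      $(\ell\to r,\alpha)$ is a candidate.
    \item Let $(\ell\to r,\alpha)$ be an unfinished candidate. Let
      $E=f(x_1,\ldots,\Box,\ldots,x_k)$, where $f\in\Sigma\cup\{\tp\}$ and the
      $x_i$ are distinct variables not in $\ell$, and let $\beta$ extend
      $\alpha$ to the $x_i$. If the root of $\lab(E[\ell],\beta)$ is not a
      redex symbol, then $(E[\ell]\to E[r],\beta)$ is a candidate.
  \end{enumerate}
  The context-sensitive system $\Delta R$ has the rule
  $\lab(\ell,\alpha)\to\lab(r,\alpha)$ for each finished candidate
  $(\ell\to r,\alpha)$. Its map $\mu$ gives no argument places to redex symbols,
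  and all argument places to the other labeled symbols.
\end{definition}

In~\cite[Definition~5.2]{EH10} the candidates are produced in rounds, each of
which replaces the unfinished ones by their extensions. The C-model condition
makes this process stop, and what is left are the finished candidates.

Since $\val{\tp}$ is constant, prepending $\tp$ finishes a candidate. Hence
every candidate is either free of $\tp$, or of the form
$(\tp(\ell)\to\tp(r),\alpha)$ for a $\tp$-free candidate $(\ell\to r,\alpha)$.
From now on $\cs$ denotes rewriting in $\Delta R$.

\section{Simulating Outermost Steps}\label{sec:sound}

An outermost step is simulated by the largest candidate that describes it.

\begin{lemma}\label{lem:simulate}
  Suppose the C-labeling is sound. If $s,t\in T$ and $s\out t$, then
  $\lab(\tp(s))\cs\lab(\tp(t))$.
\end{lemma}

\begin{proof}
  Let $p$ be the position of the contracted redex in $\tp(s)$. By soundness,
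  $\lab(\tp(s))$ has no redex symbol strictly above $p$. Take the shortest
  prefix $q$ of $p$ for which we can write
  \[
    \tp(s)=C[\ell\sigma] \qquad\text{and}\qquad \tp(t)=C[r\sigma]
  \]
  with the hole of $C$ at $q$, with $\sigma:\Var(\ell)\to T$, and with
  $(\ell\to r,\val{\sigma})$ a candidate. Such a prefix exists, since $p$ itself
  qualifies by (C1).

  This candidate is finished. If $q$ is the root, that is because $\ell$ and
  $r$ start with $\tp$. Otherwise, were it unfinished, we could prepend the
  symbol directly above $q$ and extend $\sigma$ by the other arguments of that
  symbol. By~\eqref{eq:subst} the symbol gets the same label as in
  $\lab(\tp(s))$, so (C2) would apply and give a shorter prefix.

  Thus $\val{\ell\sigma}=\val{r\sigma}$, and so $C$ receives the same labels in
  $\tp(s)$ and in $\tp(t)$. By~\eqref{eq:subst}, the two labeled subterms at $q$
  form an instance of the rule
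  $\lab(\ell,\val{\sigma})\to\lab(r,\val{\sigma})$ of $\Delta R$. No redex
  symbol lies strictly above $q$, so this is a $\cs$ step.
\end{proof}

Applying the lemma to each step of an infinite sequence gives the first half
of the result.

\begin{theorem}[Soundness]\label{thm:sound}
  For every TRS $R$ and every sound C-labeling for $R$, termination of
  $\Delta R$ implies outermost ground termination of $R$. \qed
\end{theorem}

\section{Interpreting Labeled Terms}\label{sec:complete}

Until Theorem~\ref{thm:complete}, assume that $R$ is outermost ground
terminating and that the C-labeling is complete, maximal and core. We fix the
following data.
\begin{itemize}
  \item For each value $a$, a term $g_a\in T$ with $\val{g_a}=a$. Let $g$ be
    any one of these terms.
  \item An integer $K\ge2$ such that no variable occurs more than $K$ times in
    a right-hand side of $R$.
  \item For $u\in T$, the length $h(u)$ of a longest $\out$ sequence from $u$.
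    It exists by K\"onig's lemma, since each term has finitely many one-step
    reducts.
\end{itemize}

\begin{definition}\label{def:pairs}
  For a pair $\pair{u}{n}\in T\times\mathbb{N}$ we define its \emph{weight},
  and its \emph{coercion} to a value $a$, by
  \[
    w\pair{u}{n}=K^{h(u)}(n+1),
    \qquad
    \kappa_a\pair{u}{n}=
    \begin{cases}
      \pair{u}{n} & \text{if } \val{u}=a,\\
      \pair{g_a}{w\pair{u}{n}} & \text{otherwise.}
    \end{cases}
  \]
  We write $\pair{u}{n}\succ\pair{v}{m}$ if one of the following holds:
  \begin{enumerate}[(a)]
    \item $u=v$ and $n>m$;
    \item $u\out v$, $\val{u}=\val{v}$ and $m\le Kn$.
  \end{enumerate}
\end{definition}

Note that the term in $\kappa_a(d)$ always has value $a$.

\begin{definition}\label{def:phi}
  The map $\varphi$ from labeled terms to pairs is given by
  \begin{align*}
    \varphi(x) &= \pair{g}{0},\\
    \varphi(\tp^\lambda(t)) &= \pair{g}{w(\varphi(t))},\\
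    \varphi(f^{a_1,\ldots,a_k}(t_1,\ldots,t_k))
      &= \pair{f(u_1,\ldots,u_k)}{n_1+\cdots+n_k},
  \end{align*}
  where in the last line $f\in\Sigma$ and
  $\pair{u_i}{n_i}=\kappa_{a_i}(\varphi(t_i))$.
\end{definition}

\begin{example}
  For $R_0$ the values are $0$ and $1$, with $\val{\fa}=\val{\fb}=0$ and
  $\val{\ff}$ constantly $1$. Take $K=2$ and $g_0=\fb$. In the
  step~\eqref{eq:bad}, the argument of the outer $\ff^0$ is interpreted first as
  $\pair{\ff(\fa)}{0}$, of weight $4$, and then as $\pair{\ff(\ff(\fa))}{0}$, of
  weight $2$. Both terms have value $1$ where the label promises $0$, so both
  are discarded. Hence $\varphi$ maps~\eqref{eq:bad} to
  $\pair{\ff(\fb)}{4}\succ\pair{\ff(\fb)}{2}$.
\end{example}

We show that $\varphi$ maps every step of $\Delta R$ to a $\succ$ step. All
the arithmetic is in the first lemma.

\begin{lemma}\label{lem:weight}
  For all pairs $\pair{u}{n}$, $\pair{v}{m}$, $d$, $e$ and all values $a$:
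  \begin{enumerate}[\upshape(i)]
    \item if $u\out v$ and $m\le Kn$, then $w\pair{u}{n}>w\pair{v}{m}$;
    \item if $d\succ e$, then $w(d)>w(e)$ and $\kappa_a(d)\succ\kappa_a(e)$;
    \item $w(\kappa_a(d))\ge w(d)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) As $h(u)>h(v)$, we have
  $K^{h(u)}(n+1)\ge K^{h(v)}(Kn+K)>K^{h(v)}(m+1)$.

  (ii) The inequality is clear in case (a), and follows from (i) in case (b).
  In both cases the terms in $d$ and $e$ have the same value. So $\kappa_a$
  either leaves both pairs unchanged, or maps them to
  $\pair{g_a}{w(d)}\succ\pair{g_a}{w(e)}$.

  (iii) Either $\kappa_a(d)=d$, or $\kappa_a(d)$ has counter $w(d)$ and hence a
  weight larger than $w(d)$.
\end{proof}

\begin{lemma}[Contexts]\label{lem:context}
  If the labeled symbol $F$ is not a redex symbol and
  $\varphi(s)\succ\varphi(t)$, then
  $\varphi(F(\ldots,s,\ldots))\succ\varphi(F(\ldots,t,\ldots))$.
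\end{lemma}

\begin{proof}
  For $F=\tp^\lambda$, case (a) holds by Lemma~\ref{lem:weight}(ii).
  Let $F=f^{a_1,\ldots,a_k}$ with $f\in\Sigma$, and let $s$ be its $i$-th
  argument. Put $\pair{u}{n}=\kappa_{a_i}(\varphi(s))$ and
  $\pair{v}{m}=\kappa_{a_i}(\varphi(t))$. Then $\pair{u}{n}\succ\pair{v}{m}$ by
  Lemma~\ref{lem:weight}(ii). We have to show
  \[
    \pair{f(\ldots,u,\ldots)}{N+n}\succ\pair{f(\ldots,v,\ldots)}{N+m},
  \]
  where the dots and $N$ are contributed by the other arguments. Case (a)
  carries over at once. In case (b), the arguments of $f(\ldots,u,\ldots)$ have
  the values $a_1,\ldots,a_k$, so by maximality its labeling has root $F$. By
  completeness it is not a redex, and hence
  $f(\ldots,u,\ldots)\out f(\ldots,v,\ldots)$. These two terms have the same
  value, and $N+m\le K(N+n)$.
\end{proof}

\begin{lemma}[Rules]\label{lem:rule}
  If $s\to t$ is an instance of a rule of $\Delta R$, then
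  $\varphi(s)\succ\varphi(t)$.
\end{lemma}

\begin{proof}
  The rule comes from a finished candidate $(\ell\to r,\alpha)$ or
  $(\tp(\ell)\to\tp(r),\alpha)$, where $(\ell\to r,\alpha)$ is a $\tp$-free
  candidate. Let $\tau$ be the substitution that instantiates the rule. For
  $x\in\Var(\ell)$ put
  \[
    \pair{\sigma(x)}{n_x}=\kappa_{\alpha(x)}(\varphi(x\tau)).
  \]
  Then $\val{\sigma}=\alpha$. For a subterm $z$ of $\ell$ or $r$, write
  $\hat z=\lab(z,\alpha)\tau$, and let $n_z$ be the sum of $n_x$ over all
  occurrences of variables $x$ in $z$. We claim that
  \begin{equation}\label{eq:eval}
    \kappa_{\val{z,\alpha}}(\varphi(\hat z))=\pair{z\sigma}{n_z},
    \qquad\text{and}\qquad
    \varphi(\hat z)=\pair{z\sigma}{n_z}\ \text{ if $z$ is not a variable.}
  \end{equation}
  For a variable this is the definition. For $z=f(z_1,\ldots,z_k)$, the root of
  $\hat z$ has the label $(\val{z_1,\alpha},\ldots,\val{z_k,\alpha})$, so the
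  first equation for the $z_i$ gives the second for $z$. The first follows
  because $\val{z\sigma}=\val{z,\alpha}$. This proves~\eqref{eq:eval} by
  induction.

  By construction $\ell=C[\ell_0]$ and $r=C[r_0]$, where $\ell_0\to r_0\in R$
  and $C$ is composed of the contexts prepended by (C2). No symbol of $C$
  becomes a redex symbol in $\lab(\ell,\alpha)$, and by~\eqref{eq:subst} the
  same holds in $\lab(\ell\sigma)$. By completeness, $\ell\sigma$ has no redex
  strictly above the hole of $C$. Moreover, each variable of $r$ occurs in
  $\ell$, and occurs at most $K$ times in $r$, since the variables of $C$ are
  fresh and distinct. Therefore
  \[
    \ell\sigma\out r\sigma \qquad\text{and}\qquad n_r\le K n_\ell .
  \]

  If the rule is free of $\tp$, then $s=\hat\ell$, $t=\hat r$, and
  $(\ell\to r,\alpha)$ is finished. So neither side is a variable and
  $\val{\ell\sigma}=\val{r\sigma}$. By~\eqref{eq:eval} and case (b),
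  \[
    \varphi(s)=\pair{\ell\sigma}{n_\ell}\succ\pair{r\sigma}{n_r}=\varphi(t).
  \]
  Otherwise $s=\tp^\lambda(\hat\ell)$ and $t=\tp^{\lambda'}(\hat r)$. Now
  \eqref{eq:eval} and Lemma~\ref{lem:weight}(i) and (iii) give
  \[
    w(\varphi(\hat\ell))=w\pair{\ell\sigma}{n_\ell}
    >w\pair{r\sigma}{n_r}\ge w(\varphi(\hat r)),
  \]
  and $\varphi(s)\succ\varphi(t)$ holds by case (a).
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
  For every TRS $R$ and every complete, maximal and core C-labeling for $R$,
  outermost ground termination of $R$ implies termination of $\Delta R$.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem:rule} and~\ref{lem:context} and the inductive definition of
  $\cs$, each step $s\cs t$ satisfies $\varphi(s)\succ\varphi(t)$. By
  Lemma~\ref{lem:weight}(ii) we get $w(\varphi(s))>w(\varphi(t))$, and weights
  are natural numbers.
\end{proof}

\section{Constructing the Labeling}\label{sec:construct}

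It remains to exhibit, for quasi-left-linear systems, a labeling to which both
theorems apply. Assume that $T$ is not empty.

\begin{definition}
  Let $\Pi$ be a finite set of linear terms, and $L\subseteq T$ the set of their
  ground instances. For $s,t\in T$ write $s\approx t$ if
  \[
    C[s]\in L \iff C[t]\in L
    \qquad\text{for all ground contexts $C\neq\Box$ over $\Sigma$.}
  \]
  The \emph{labeling induced by $\Pi$} has the algebra $T/{\approx}$, and labels
  each symbol with the values of its arguments. Its redex symbols are the roots
  of the terms $\lab(t)$ with $t\in L$.
\end{definition}

\begin{lemma}\label{lem:induced}
  The labeling induced by $\Pi$ is a maximal and core C-labeling for $R$ with
  finitely many values. For $t\in T$, the root of $\lab(t)$ is a redex symbol
  if and only if $t\in L$.
\end{lemma}

\begin{proof}
  Replacing one argument of $f(t_1,\ldots,t_k)$ by an equivalent term changes
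  neither the class of the whole term nor its membership in $L$. So both depend
  only on $f$ and the classes of the $t_i$. This shows that the algebra is well
  defined, and it proves the last claim. The labeling is maximal and core by
  construction.

  By linearity, whether $C[s]\in L$ depends only on $C$ and on which subterms of
  terms in $\Pi$ have $s$ as an instance. Hence there are finitely many
  classes. If the depth of $C$ exceeds the length of every position in $\Pi$,
  membership does not depend on $s$ at all. For such $C$ we thus have
  $C[s]\approx C[t]$ for all $s,t\in T$. Every assignment is $\val{\sigma}$ for
  a ground substitution $\sigma$, so the C-model condition follows
  from~\eqref{eq:subst}.
\end{proof}

\begin{corollary}\label{cor:qll}
  Let $\Delta R$ be formed with the labeling induced by the linear left-hand
  sides of $R$. If $\Delta R$ terminates, then $R$ is outermost ground
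  terminating. For quasi-left-linear $R$ the two properties are equivalent.
\end{corollary}

\begin{proof}
  The set $L$ consists of redexes, and it contains all ground redexes if $R$ is
  quasi-left-linear. By Lemma~\ref{lem:induced} the labeling is sound, and in
  the latter case complete. Apply Theorems~\ref{thm:sound}
  and~\ref{thm:complete}.
\end{proof}

\begin{remark}
  In~\cite[Sections~7 and~8]{EH10} a core algebra recognizing $L$ is computed
  and then minimized, by identifying the values that no non-empty context
  separates. The outcome is $T/{\approx}$ up to isomorphism, so
  Corollary~\ref{cor:qll} concerns the same system
  as~\cite[Corollary~9.7]{EH10}.
\end{remark}

\begin{remark}
  Terms with variables need no separate argument. Outermost termination on all
  terms is outermost ground termination over $\Sigma$ extended with infinitely
  many fresh constants, and Corollary~\ref{cor:qll} applies to that signature.
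  Constants are never prepended, so the fresh ones do not occur in the rules of
  $\Delta R$. For finite $\Sigma$ this system is therefore still finite, up to
  renaming of variables.
\end{remark}

\section{Discussion}

The interpretation shows what each hypothesis of Theorem~\ref{thm:complete} is
for. Maximality tells $\varphi$ which value an argument ought to have, and the
core property supplies a term with that value. Completeness of the labeling
makes the steps of the repaired term outermost. Collapsing rules have to be
extended because the second equation of~\eqref{eq:eval} can fail for
variables. Left-linearity plays no role in either theorem, and enters only in
the construction of the labeling.

The proof also gives more than termination: every rewrite sequence of
$\Delta R$ from a term $t$, however it is labeled, has fewer than
$w(\varphi(t))$ steps. This bound can be generous. If $t=\lab(u)$ with
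$u\in T$, then $\varphi(t)=\pair{u}{0}$. From counter $0$ only case (b) is
possible and the counter stays $0$, so there are at most $h(u)$ steps. We have
not determined how much longer rewrite sequences can really become through
wrong labels.

\end{document}
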